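\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=blue]{hyperref}

\newtheorem{cond}{Condition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ve}{\varepsilon}
\newcommand{\E}[1]{\mathbb{E}\left\{#1\right\}}
\newcommand{\pk}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\HWD}{\mathcal{H}_W^\delta}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\proofof}[1]{\medskip\noindent{\bf Proof of #1:}}
\newcommand{\QED}{\hfill$\Box$}


\begin{document}

\title[A short proof of the Dieker--Yakir representation]{A short proof of the Dieker--Yakir representation of generalized Pickands constants}
\author{Claude}
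\date{Autonomous unpublished manuscript}

\begin{abstract}
A generalized Pickands constant is the linear growth rate of the expected supremum of the spectral process of a stationary max-stable process. D\c{e}bicki, Engelke and Hashorva showed, for classes of Gaussian and L\'evy processes, that it equals the expected ratio of a supremum and an integral. The existing extensions of their result to all spectral processes in continuous time rest on the structure theory of max-stable processes. We derive the general formula from two pathwise inequalities, a shift identity, and monotone and dominated convergence. One argument covers continuous and discrete time, as well as the dissipative and the conservative case. The criterion for positivity and the link to mixed moving maxima follow in a few lines.
\end{abstract}

\maketitle

\section{Introduction}

Consider a centered stationary Gaussian process $X$ with continuous sample paths and unit variance. Suppose that its correlation function is smaller than $1$ away from the origin and equals $1-|t|^\alpha+o(|t|^\alpha)$ as $t\to0$, with $\alpha\in(0,2]$. The theorem of \cite{Pickands} states that
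\[
\pk{\sup_{t\in[0,T]}X(t)>u}\sim \mathcal H_W^0\,T u^{2/\alpha}\,\pk{X(0)>u},\quad u\to\infty.
\]
Here $W(t)=\sqrt2B_\alpha(t)-|t|^\alpha$, with $B_\alpha$ a fractional Brownian motion of Hurst index $\alpha/2$, and, with the convention $0\Z=\R$,
\begin{equation}\label{def}
\HWD=\lim_{T\to\infty}\frac1T\,\E{\sup_{t\in\delta\Z\cap[0,T]}e^{W(t)}},\quad \delta\ge0.
\end{equation}
For this $W$, \cite{DY} found a way to remove the limit. Let $\nu_0$ be the Lebesgue measure, let $\nu_\eta$ be $\eta$ times the counting measure on $\eta\Z$ if $\eta>0$, and put
\[
M^\delta=\sup_{t\in\delta\Z}e^{W(t)},\qquad S^\eta=\int_\R e^{W(t)}\,\nu_\eta(dt).
\]
The \emph{Dieker--Yakir representation} is the formula
\begin{equation}\label{DYrep}
\HWD=\E{\frac{M^\delta}{S^\eta}},\qquad \delta=0,\ \eta\ge0\quad\text{or}\quad\delta>0,\ \eta=k\delta,\ k\in\N.
\end{equation}

\cite{DEH} studied \eqref{def} for c\`adl\`ag processes $W$ with $W(0)=0$ and $\mathbb E\{e^{W(t)}\}=1$ whose Brown--Resnick process
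\begin{equation}\label{BR}
\xi_W(t)=\max_{i\ge1}\,(P_i+W_i(t)),\quad t\in\R,
\end{equation}
is stationary and has c\`adl\`ag paths. In \eqref{BR} the $P_i$'s form a Poisson point process with intensity $e^{-x}dx$, and the $W_i$'s are copies of $W$, independent of each other and of the $P_i$'s. Their main result is \eqref{DYrep}. It is proved for $\delta=\eta>0$ when $S^\delta$ is almost surely finite, and over the whole range for Gaussian and L\'evy processes under growth and moment assumptions (Theorems 1--3 therein). Following \cite{DY}, they change the measure and arrive at a ratio of a supremum and an integral over a finite window. Most of their proof is spent on the uniform integrability of that ratio.

The extra assumptions have since been removed. \cite{DH20} settled the case $\delta=\eta=0$. They split $\xi_W$ into a conservative and a dissipative part, represent the latter as a mixed moving maximum by a theorem of \cite{DK}, and adapt the analysis of maxima of stable processes in \cite{Sam}. For $\delta=\eta>0$ see \cite{PS} and \cite{H21}. The pairs $\delta\ne\eta$ were reduced to these cases by \cite{DHM}, through a comparison of the events $\{S^\eta<\infty\}$ for different $\eta$. Further derivations are based on tail measures and their moving representations \citep{Soulier} and on cluster random fields \citep{H25}.

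The formula is therefore known, and the objective of this note is a simpler proof. We never divide by an integral over a finite window, so the question of uniform integrability does not arise. The lower bound is the change of measure of \cite{DY}, with the full integral $S^\eta$ in the denominator. For the upper bound we use the inequality
\begin{equation}\label{LR}
\max_k x_k\le y+\sum_k(x_k-y)_+,
\end{equation}
familiar from \cite{LR}. The step that appears to be new is to take a random level $y$, namely $M^\delta/S^\eta+\ve$ times a local integral of $e^W$. The proof needs no decomposition or moving representation of $\xi_W$, no tail process, and no information on the decay of $W$. It treats all pairs $(\delta,\eta)$ at once.

Section \ref{sec2} states the representation and its Gaussian and L\'evy versions, which contain Theorems 1--3 of \cite{DEH}. Section \ref{sec3} does the same for their Theorem 4 on mixed moving maxima. The proofs are collected in Section \ref{sec4}, and they use none of the results surveyed above.

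\section{Generalized Pickands constants and their representation}\label{sec2}

Throughout, $W$ is a real-valued c\`adl\`ag process on $\R$ with $W(0)=0$ and $\mathbb E\{e^{W(t)}\}=1$ for all $t$. We write $Z=e^W$. Path spaces carry the $\sigma$-field generated by the coordinates. Note that $M^\delta\ge1$ and $S^\eta>0$. A ratio with an infinite denominator is defined to be $0$, whatever its numerator. Only two properties of $W$ will matter.

\begin{cond}\label{cond}
\leavevmode
\begin{itemize}
\item[(A)] $\mathbb E\{\sup_{t\in[0,a]}Z(t)\}<\infty$ for every $a>0$.
\item[(B)] For every $t\in\R$, the law of $W(t+\cdot)-W(t)$ under the probability measure $Z(t)\,d\mathbb P$ is the law of $W$ under $\mathbb P$.
\end{itemize}
\end{cond}

Call a measurable functional $G$ with values in $[0,\infty]$ \emph{homogeneous} if $G(cf)=cG(f)$ for all $c>0$. Such a functional satisfies $G(Z(t+\cdot))=Z(t)\,G(Z(t+\cdot)/Z(t))$. Hence (B) gives the shift identity
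\begin{equation}\label{shift}
\E{G(Z(t+\cdot))}=\E{G(Z)},\quad t\in\R.
\end{equation}

\subsection{Existence, representation and positivity}

The two lemmas below show that Condition \ref{cond} holds in the setting of \cite{DEH}. Both are known; see \citet[Lemma 5.2]{DM}, \citet[Lemma 1]{DEH}, \cite{MSS} and \cite{H18}. Short proofs are included for completeness.

\begin{lemma}\label{lem1}
Let $\delta\ge0$ and let $V(t)$, $t\in\delta\Z$, be a non-negative process on a space with a $\sigma$-finite measure $\Q$, with c\`adl\`ag paths if $\delta=0$. Suppose that
\begin{equation}\label{maxima}
\int\max_{i\le n}c_iV(t_i)\,d\Q=\E{\max_{i\le n}c_iZ(t_i)},\quad n\in\N,\ c_i>0,\ t_i\in\delta\Z.
\end{equation}
Then $V(0)\,d\Q$ is a probability measure, under which $V/V(0)$ has the law of $Z$ restricted to $\delta\Z$.
\end{lemma}

\begin{lemma}\label{lem2}
If $\xi_W$ is stationary and has c\`adl\`ag paths, then Condition \ref{cond} holds.
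\end{lemma}

Our main statement is the following.

\begin{theorem}\label{main}
Assume Condition \ref{cond}. Let $\delta=0$ and $\eta\ge0$, or $\delta>0$ and $\eta=k\delta$ with $k\in\N$. Then the limit in \eqref{def} exists and
\[
\HWD=\E{\frac{M^\delta}{S^\eta}}<\infty.
\]
\end{theorem}

\begin{corollary}\label{cor}
Assume Condition \ref{cond}.
\begin{itemize}
\item[a)] If $\pk{S^\eta<\infty}>0$ for one $\eta\ge0$, then this holds for every $\eta\ge0$, and $\HWD>0$ for every $\delta\ge0$. Otherwise all these constants vanish.
\item[b)] If $\mathbb E\{e^{W(t)/2}\}=O(|t|^{-\beta})$ as $|t|\to\infty$ for some $\beta>1$, then $M^\delta$ and $S^\eta$ are almost surely finite and $\HWD>0$, for all $\delta,\eta\ge0$.
\end{itemize}
\end{corollary}

\begin{remark}
Lemma \ref{lem2}, Theorem \ref{main} and part a) contain Theorem 1 of \cite{DEH}, with equality in place of the lower bound given there for $\eta=k\delta$. Part a) is also in \cite{DHM}, where it is obtained from the ergodic theory of stable and max-stable processes. The moment of order $1/2$ in part b) was used for lower bounds on $\HWD$ by \cite{DH17}.
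\end{remark}

\subsection{Gaussian case}

Let $B$ be a centered Gaussian process on $\R$ with continuous sample paths, stationary increments, $B(0)=0$ and variance function $\sigma^2$. Put $W(t)=B(t)-\sigma^2(t)/2$, as in \cite{KSH}.

\begin{theorem}\label{gauss}
Condition \ref{cond}, and hence \eqref{DYrep}, holds for every such $W$. If
\begin{equation}\label{log8}
\liminf_{t\to\infty}\frac{\sigma^2(t)}{\ln t}>8,
\end{equation}
then $M^\delta$ and $S^\eta$ are almost surely finite and $\HWD\in(0,\infty)$, for all $\delta,\eta\ge0$.
\end{theorem}

\begin{remark}
The hypotheses of Theorem 2 in \cite{DEH} include the existence of a function $\ell$ and a constant $c\in(0,1]$ such that $\sigma^2(t)\ge c\ell(t)$ for large $t$, $c^2+8c-8>0$ and $\liminf_{t\to\infty}\ell(t)/\ln t>8/(c^2+8c-8)$. Since $c^2+8c-8\le c$, they imply \eqref{log8}.
\end{remark}

\subsection{L\'evy case}

Let $B^+(t)$, $t\ge0$, be a L\'evy process whose Laplace exponent $\Phi(\theta)=\ln\mathbb E\{e^{\theta B^+(1)}\}$ is finite at $\theta=1$. Then $W^+(t)=B^+(t)-\Phi(1)t$ has the exponent
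\[
\psi(\theta)=\Phi(\theta)-\theta\Phi(1),\qquad \psi(0)=\psi(1)=0,
\]
which extends to complex $\theta$ with real part in $[0,1]$. Let $W^-$ be an independent L\'evy process with exponent $\psi(1-\theta)$. Following \cite{EK}, put $W(t)=W^+(t)$ for $t\ge0$, and let $W(t)$ be the left limit of $W^-$ at $-t$ for $t<0$. We exclude a deterministic $B^+$, for which $W\equiv0$ and $\HWD=0$.

\begin{theorem}\label{levy}
Condition \ref{cond}, and hence \eqref{DYrep}, holds for every such $W$. Moreover, $M^\delta$ and $S^\eta$ are almost surely finite and $\HWD\in(0,\infty)$, for all $\delta,\eta\ge0$.
\end{theorem}

This is Theorem 3 of \cite{DEH} without its additional exponential moments and without its restriction on lattice jumps.

\section{The constant of a mixed moving maxima representation}\label{sec3}

Fix $\delta\ge0$. We say that $\xi_W$ has a mixed moving maxima (M3) representation on $\delta\Z$ if its finite-dimensional distributions on $\delta\Z$ are those of
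\begin{equation}\label{M3}
\max_{i\ge1}\,(F_i(t-T_i)+Q_i),\quad t\in\delta\Z.
\end{equation}
Here the $F_i$'s are independent copies of a process $F$ on $\delta\Z$, c\`adl\`ag if $\delta=0$, with $\sup_tF(t)=F(0)=0$. Independently of them, the points $(T_i,Q_i)$ form a Poisson point process with intensity $C_W^\delta\,\nu_\delta(dt)\,e^{-y}dy$, where
\[
C_W^\delta=\left(\E{\int_\R e^{F(t)}\,\nu_\delta(dt)}\right)^{-1}\in(0,\infty).
\]

\begin{theorem}\label{m3}
If $\xi_W$ is stationary, has c\`adl\`ag paths and has an M3 representation on $\delta\Z$, then
\[
C_W^\delta=\E{\frac{M^\delta}{S^\delta}}=\HWD.
\]
\end{theorem}

Theorem 4 of \cite{DEH} gives the first equality and the bound $C_W^\delta\le\HWD$. The equality $C_W^0=\mathcal H_W^0$ in general is due to \cite{DH20}.

\section{Proofs}\label{sec4}

The proof of Theorem \ref{main} uses only (A) and \eqref{shift}. In the Gaussian and L\'evy cases we check Condition \ref{cond} directly, so Theorems \ref{gauss} and \ref{levy} do not depend on the two lemmas or on any property of $\xi_W$.

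\proofof{Lemma \ref{lem1}}
The case $n=1$ of \eqref{maxima} gives $\int V(0)\,d\Q=1$. Fix $t_i\in\delta\Z$ and $x_i>0$, and let $Y=\max_{i\le n}V(t_i)/x_i$. By dominated convergence, the right derivative at $c=1$ of the function $c\mapsto\int\max(cV(0),Y)\,d\Q$ is
\[
\int V(0)\,\mathbf 1\{V(t_i)\le x_iV(0),\ i\le n\}\,d\Q.
\]
By \eqref{maxima}, this function is unchanged when $(V,\Q)$ is replaced by $(Z,\mathbb P)$. The derivative therefore also equals $\pk{Z(t_i)\le x_i,\ i\le n}$. Thus the finite-dimensional distributions agree, and they determine the law. \QED

\proofof{Lemma \ref{lem2}}
The void probabilities of the Poisson point process in \eqref{BR} give
\begin{equation}\label{void}
-\ln\pk{\xi_W(t_i)\le-\ln c_i,\ i\le n}=\E{\max_{i\le n}c_iZ(t_i)}.
\end{equation}
By stationarity, $V=Z(t+\cdot)$ and $\Q=\mathbb P$ satisfy \eqref{maxima} with $\delta=0$, so Lemma \ref{lem1} yields (B). Next, take $c_i=e^{-x}$ and let the $t_i$'s exhaust a countable dense subset of $[0,a]$ containing $a$. We obtain
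\[
-\ln\pk{\sup_{t\in[0,a]}\xi_W(t)\le x}=e^{-x}\,\E{\sup_{t\in[0,a]}Z(t)}.
\]
C\`adl\`ag paths are locally bounded, so the left side is finite for large $x$. This is (A). \QED

\proofof{Theorem \ref{main}}
Let $a=\eta$ if $\eta>0$ and $a=1$ if $\eta=0$, so that $a\Z\subset\eta\Z\subset\delta\Z$. For an interval $I$ put
\[
M(I)=\sup_{t\in\delta\Z\cap I}Z(t),\qquad S(I)=\int_IZ(t)\,\nu_\eta(dt).
\]
Fix $\ve,r>0$, and set $K=[-r,r]$ and $\rho=M^\delta/S^\eta+\ve\in(0,\infty]$. For $T>2r$ we have, path by path,
\begin{align}
M([0,T])&\ge\int_{[r,T-r]}\frac{Z(t)\,M(t+K)}{S^\eta}\,\nu_\eta(dt),\label{low}\\
M([0,T])&\le\int_{[-r,T+r]}\rho Z(t)\,\nu_\eta(dt)+\sum_{t\in a\Z\cap[0,T]}\bigl(M([t,t+a])-\rho S(t+K)\bigr)_+.\label{up}
\end{align}
Indeed, in \eqref{low} we have $t+K\subset[0,T]$, and $Z/S^\eta$ has integral at most $1$. Inequality \eqref{up} follows from \eqref{LR} with $y=\rho S([-r,T+r])$, because the intervals $[t,t+a]$ cover $[0,T]$ and $y\ge\rho S(t+K)$.

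For $t\in\eta\Z$, replacing $Z$ by $Z(t+\cdot)$ turns $M(I)$ and $S(I)$ into $M(t+I)$ and $S(t+I)$, and leaves $S^\eta$ and $\rho$ unchanged. Multiplying $Z$ by a positive constant also leaves $\rho$ unchanged. Each of the two integrands and the summand is therefore of the form $G(Z(t+\cdot))$, with a homogeneous $G$ that does not depend on $t$. By \eqref{shift}, its expectation is the same as at $t=0$. Take expectations, divide by $T$ and recall that $Z(0)=1$. This gives
\begin{align*}
\E{\frac{M(K)}{S^\eta}}&\le\liminf_{T\to\infty}\frac{\E{M([0,T])}}T\le\limsup_{T\to\infty}\frac{\E{M([0,T])}}T\\
&\le\E{\frac{M^\delta}{S^\eta}}+\ve+\frac1a\,\E{\bigl(M([0,a])-\rho S(K)\bigr)_+}.
\end{align*}

Now let $r\to\infty$. The leftmost term increases to $\mathbb E\{M^\delta/S^\eta\}$. Further, $\rho S(K)$ increases to $\rho S^\eta$, which equals $M^\delta+\ve S^\eta$ if $S^\eta<\infty$ and is infinite otherwise. In both cases $\rho S^\eta\ge M([0,a])$, so the last term tends to $0$ by (A) and dominated convergence. Letting $\ve\downarrow0$ proves that the limit exists and has the stated value. It is finite, since \eqref{shift} also gives $\mathbb E\{M([0,T])\}\le(T/a+1)\,\mathbb E\{M([0,a])\}$. \QED

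\proofof{Corollary \ref{cor}}
a) The expectation of $M^\delta/S^\eta$ is positive exactly when $\pk{S^\eta<\infty}>0$. Apply Theorem \ref{main} first to the pairs $(0,\eta)$ and then to the pairs $(\delta,\delta)$.

b) Since also $\mathbb E\{e^{W(t)/2}\}\le1$, the integral $\int\sqrt Z\,d\nu_\eta$ has finite mean for every $\eta\ge0$. For $\eta>0$ it is a sum, and its convergence implies $S^\eta<\infty$ almost surely. Theorem \ref{main} with the pair $(0,1)$ then shows that $M^\delta\le M^0<\infty$, and hence $S^0\le\sqrt{M^0}\int\sqrt Z\,d\nu_0<\infty$, almost surely. Positivity follows from a). \QED

\proofof{Theorem \ref{gauss}}
By the theorem of \cite{Fernique}, there is a $c>0$ such that $\exp(c\sup_{[0,a]}B^2)$ is integrable. As $W\le B$, this gives (A).

Under $Z(t)\,d\mathbb P$ the process $B$ is Gaussian with unchanged covariance and with mean $s\mapsto\Cov(B(s),B(t))$. Hence $s\mapsto W(t+s)-W(t)$ is Gaussian with the covariance of $W$, and its mean is
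\[
\Cov\bigl(B(t+s)-B(t),B(t)\bigr)-\frac{\sigma^2(t+s)-\sigma^2(t)}2=-\frac{\sigma^2(s)}2.
\]
This is (B). Finally, $\mathbb E\{e^{W(t)/2}\}=e^{-\sigma^2(t)/8}$ and $\sigma^2$ is even, so Corollary \ref{cor} b) applies under \eqref{log8}. \QED

\proofof{Theorem \ref{levy}}
We have $\mathbb E\{e^{W(t)/2}\}=e^{|t|\psi(1/2)}$ for all $t\in\R$, and $\psi(1/2)<0$ by the strict Jensen inequality. The process $N(t)=e^{W(t)/2-t\psi(1/2)}$, $t\ge0$, is a martingale with $N^2\ge Z$. Doob's inequality gives
\[
\E{\sup_{t\in[0,a]}Z(t)}\le4\,\E{N(a)^2}=4e^{-2a\psi(1/2)},
\]
which is (A).

The increments of $W$ are independent. For imaginary $\theta$, their exponent per unit time is $\psi(1+\theta)$ to the left of $0$ and $\psi(\theta)$ to the right of $0$. The density $e^{W(t)}$ factorizes over the increments between $0$ and $t$, so weighting by it preserves independence and affects only those increments. It changes their exponent from $\psi(\theta)$ to $\psi(1+\theta)$ if $t>0$, and from $\psi(1+\theta)$ to $\psi(\theta)$ if $t<0$. In either case the point at which the exponent switches moves from $0$ to $t$, which is (B). Corollary \ref{cor} b) gives the remaining claims. \QED

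\proofof{Theorem \ref{m3}}
Let $\Q=C_W^\delta\,\mathbb P\otimes\nu_\delta$ and $V(t)=e^{F(s+t)}$, where $s$ is the second coordinate of the product space. Comparing the void probabilities for \eqref{M3} with \eqref{void} shows that \eqref{maxima} holds. We have $\sup_tV(t)=1$, and $\int V\,d\nu_\delta=\int e^F\,d\nu_\delta$ is almost surely positive and finite. By Lemma \ref{lem1},
\[
\E{\frac{M^\delta}{S^\delta}}=\int V(0)\,\frac{\sup_tV(t)}{\int V\,d\nu_\delta}\,d\Q=C_W^\delta\,\E{\int_\R\frac{e^{F(s)}}{\int e^F\,d\nu_\delta}\,\nu_\delta(ds)}=C_W^\delta.
\]
The left side equals $\HWD$ by Lemma \ref{lem2} and Theorem \ref{main}. \QED

\begin{thebibliography}{99}

\bibitem[D\c{e}bicki and Hashorva(2017)]{DH17}
K.~D\c{e}bicki and E.~Hashorva.
On extremal index of max-stable stationary processes.
\emph{Probab. Math. Statist.}, 37, 2017. arXiv:1704.01563.

\bibitem[D\c{e}bicki and Hashorva(2020)]{DH20}
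K.~D\c{e}bicki and E.~Hashorva.
Approximation of supremum of max-stable stationary processes \& Pickands constants.
\emph{J. Theoret. Probab.}, 33, 2020. arXiv:1712.04243.

\bibitem[D\c{e}bicki et~al.(2017)]{DEH}
K.~D\c{e}bicki, S.~Engelke, and E.~Hashorva.
Generalized Pickands constants and stationary max-stable processes.
\emph{Extremes}, 20, 2017. Results are numbered as in the preprint arXiv:1602.01613.

\bibitem[D\c{e}bicki et~al.(2022)]{DHM}
K.~D\c{e}bicki, E.~Hashorva, and Z.~Michna.
On the continuity of Pickands constants.
\emph{J. Appl. Probab.}, 59, 2022. arXiv:2105.10435.

\bibitem[Dieker and Mikosch(2015)]{DM}
A.~B. Dieker and T.~Mikosch.
Exact simulation of Brown--Resnick random fields at a finite number of locations.
\emph{Extremes}, 18:301--314, 2015.

\bibitem[Dieker and Yakir(2014)]{DY}
A.~B. Dieker and B.~Yakir.
On asymptotic constants in the theory of extremes for Gaussian processes.
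\emph{Bernoulli}, 20:1600--1619, 2014.

\bibitem[Dombry and Kabluchko(2017)]{DK}
C.~Dombry and Z.~Kabluchko.
Ergodic decompositions of stationary max-stable processes in terms of their spectral functions.
\emph{Stochastic Process. Appl.}, 127:1763--1784, 2017.

\bibitem[Engelke and Kabluchko(2015)]{EK}
S.~Engelke and Z.~Kabluchko.
Max-stable processes and stationary systems of L\'evy particles.
\emph{Stochastic Process. Appl.}, 125:4272--4299, 2015.

\bibitem[Fernique(1970)]{Fernique}
X.~Fernique.
Int\'egrabilit\'e des vecteurs gaussiens.
\emph{C. R. Acad. Sci. Paris S\'er. A-B}, 270:A1698--A1699, 1970.

\bibitem[Hashorva(2018)]{H18}
E.~Hashorva.
Representations of max-stable processes via exponential tilting.
\emph{Stochastic Process. Appl.}, 128, 2018. arXiv:1605.03208.

\bibitem[Hashorva(2021)]{H21}
E.~Hashorva.
On extremal index of max-stable random fields.
\emph{Lith. Math. J.}, 61, 2021. arXiv:2003.00727.

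\bibitem[Hashorva(2025)]{H25}
E.~Hashorva.
Cluster random fields and random-shift representations.
\emph{J. Theoret. Probab.}, 2025. arXiv:2206.15064.

\bibitem[Kabluchko et~al.(2009)]{KSH}
Z.~Kabluchko, M.~Schlather, and L.~de~Haan.
Stationary max-stable fields associated to negative definite functions.
\emph{Ann. Probab.}, 37:2042--2065, 2009.

\bibitem[Lai and Robbins(1976)]{LR}
T.~L. Lai and H.~Robbins.
Maximally dependent random variables.
\emph{Proc. Natl. Acad. Sci. USA}, 73:286--288, 1976.

\bibitem[Molchanov et~al.(2014)]{MSS}
I.~Molchanov, M.~Schmutz, and K.~Stucki.
Invariance properties of random vectors and stochastic processes based on the zonoid concept.
\emph{Bernoulli}, 20:1210--1233, 2014.

\bibitem[Pickands(1969)]{Pickands}
J.~Pickands, III.
Upcrossing probabilities for stationary Gaussian processes.
\emph{Trans. Amer. Math. Soc.}, 145:51--73, 1969.

\bibitem[Planini\'c and Soulier(2018)]{PS}
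H.~Planini\'c and P.~Soulier.
The tail process revisited.
\emph{Extremes}, 21, 2018. arXiv:1706.04767.

\bibitem[Samorodnitsky(2004)]{Sam}
G.~Samorodnitsky.
Maxima of continuous-time stationary stable processes.
\emph{Adv. in Appl. Probab.}, 36:805--823, 2004.

\bibitem[Soulier(2022)]{Soulier}
P.~Soulier.
The tail process and tail measure of continuous time regularly varying stochastic processes.
\emph{Extremes}, 25, 2022. arXiv:2004.00325.

\end{thebibliography}

\end{document}
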